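\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\ku}{\Bbbk}
\newcommand{\ca}{\mathcal C}
\newcommand{\uno}{\mathbf 1}
\newcommand{\ot}{\otimes}
\newcommand{\oz}{\otimes_Z}
\newcommand{\nic}{\mathfrak B}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\m}{\mathfrak m}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Ver}{\operatorname{Ver}}
\newcommand{\iHom}{\underline{\operatorname{Hom}}}
\newcommand{\iEnd}{\underline{\operatorname{End}}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
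\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{exa}[teo]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[teo]{Remark}

\begin{document}

\title[Block's theorem in tensor categories]{Block's theorem for finite symmetric tensor categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Differentiably simple algebras, and Lie algebras without abelian ideals, in symmetric fusion categories of positive characteristic are classified in terms of simple algebras. This includes the Verlinde categories $\Ver_p$. In any finite symmetric tensor category such an algebra is flat over its centroid, and Block's decomposition holds for all of them if and only if the category is semisimple.
\end{abstract}

\maketitle

\section{Introduction}

An algebra, not necessarily associative, is \emph{differentiably simple} if its product is nonzero and none of its nonzero proper ideals is stable under all derivations. These algebras control the structure of \emph{semisimple} Lie algebras, that is, Lie algebras with no nonzero abelian ideal, because every minimal ideal of a semisimple Lie algebra is differentiably simple.

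\medbreak

Over an algebraically closed field of characteristic $p$, Block \cite{Bl} proved that the finite-dimensional differentiably simple algebras are the algebras
$$S\ot \ku[x_1,\dots,x_n]/(x_1^p,\dots,x_n^p)$$
with $S$ simple. The commutative case is due to Harper \cite{Ha}. Block deduced a description of all semisimple Lie algebras in terms of simple ones, which became one of the basic tools in the classification of simple modular Lie algebras, see \cite{St}. The version for superalgebras, where exterior algebras also appear, was stated by Kac \cite{K} and proved by Cheng \cite{Ch}.

\medbreak

In characteristic $p$, vector spaces and superspaces are only the first terms of a chain of incompressible symmetric tensor categories, which continues with the Verlinde categories $\Ver_p\subset\Ver_{p^2}\subset\cdots$, see \cite{BE}, \cite{BEO}. Every symmetric fusion category fibers over $\Ver_p$ \cite{O}, and so does every Frobenius exact category of moderate growth \cite{CEO}. For this reason Lie algebras in $\Ver_p$ are now being studied systematically. Contragredient Lie algebras were constructed in \cite{APS}, the cohomology of linearly reductive ones was computed in \cite{EH}, and simple ones of small length were classified in \cite{N}.

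The general theory is developed in \cite{ACE1}, \cite{ACE2}. By \cite[Theorem 4.5]{ACE1}, if $p\neq2$, a Lie algebra without abelian ideals \emph{that carries a nondegenerate invariant symmetric form} is a direct sum of simple ideals. (Those papers reserve the word semisimple for such direct sums. We follow the usage of Block and Kac.) To our knowledge, the structure in the absence of such a form has not been determined in $\Ver_p$ for any $p\geq5$.

\medbreak

In this paper we solve this problem for all symmetric fusion categories $\ca$ of characteristic $p>0$. We prove that for a differentiably simple algebra $A$ in $\ca$ there are
\begin{itemize}
\item a simple algebra $S$ in $\ca$, with centroid $Z$, and
\item a $Z$-module $V$ in $\ca$,
\end{itemize}
such that $A\simeq S\oz\nic(V)$, where $\nic(V)$ is the Nichols algebra of $V$ over $Z$. Every pair $(S,V)$ occurs, and $A$ determines it up to isomorphism. In $\Ver_p$ one has $Z=\uno$, and $\nic(V)$ is the symmetric algebra modulo the $p$-th powers of the invariants of $V$. It follows that the semisimple Lie algebras in $\Ver_p$ are the Lie algebras $\g$ with
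$$\bigoplus_i S_i\ot\nic(V_i)\subseteq\g\subseteq\bigoplus_i\big(\Der(S_i)\ot\nic(V_i)\big)\rtimes\Der\nic(V_i),$$
where the $S_i$ are simple and no nonzero proper ideal of any $\nic(V_i)$ is stable under $\g$.

\smallbreak

Part of this survives in every finite symmetric tensor category, for instance in $\Ver_{p^n}$. A differentiably simple algebra is flat over its centroid, which is local. The fiber is simple, and the algebra has the same lattice of ideals as the centroid. However, whenever the category is not semisimple we construct a differentiably simple Lie algebra which is not of Block's form. We do not determine which flat families occur in that case.

\medbreak

The paper is organized as follows. Section \ref{sec:nichols} collects the facts about Nichols algebras in symmetric categories that are used later. In Section \ref{sec:centroid} we embed a differentiably simple algebra in a current algebra by Taylor expansion, a device that goes back to \cite{GS}, and we compute the associated graded algebra. The key result is Proposition \ref{key}, which shows that the centroid is as large as possible. In Section \ref{sec:fusion} we show that in a fusion category the algebra is isomorphic to its associated graded, and obtain Theorem \ref{main}. Treating the graded object first and its liftings afterwards is the scheme of the lifting method \cite{AS}; for comodule algebras see \cite{EO}, \cite{Mo}. Section \ref{sec:lie} deals with Lie algebras, and Section \ref{sec:counter} contains the counterexamples.

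\subsection{Preliminaries and notation}

The field $\ku$ is algebraically closed of characteristic $p>0$, and $\ca$ is a finite symmetric tensor category over $\ku$. Objects have finite length, except for symmetric, tensor and Rees algebras, which are ind-objects. The length of $X$ is $\ell(X)$. The tensor product is exact, and $X\ot-$ is faithful if $X\neq0$. We write $\iHom(X,Y)=Y\ot X^*$ and $\iEnd(X)=\iHom(X,X)$. Formulas written with elements are multilinear and abbreviate identities between morphisms. A product $XY$ of subobjects is the image of $X\ot Y$.

\medbreak

An \emph{algebra} is an object $A$ with an arbitrary morphism $A\ot A\to A$. The term \emph{commutative algebra} includes associativity and a unit. Three subobjects of $\iEnd(A)$ are attached to $A$:
\begin{itemize}
\item the \emph{multiplication algebra} $M(A)$, which is the unital subalgebra generated by the left and right multiplications;
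\item the \emph{centroid}, which is the centralizer of $M(A)$;
\item the Lie algebra of derivations $\Der(A)$, which is the kernel of the morphism $\iEnd(A)\to\iHom(A\ot A,A)$ given by the Leibniz rule.
\end{itemize}
The ideals of $A$ are its $M(A)$-submodules. If $A^2=A$ the centroid is commutative, since $rs(ab)=r(a)s(b)=sr(ab)$ for $r,s$ in it. The Lie algebra $\Der(A)$ normalizes $M(A)$, so it acts on the centroid by the derivations $r\mapsto[\delta,r]$.

A \emph{family of derivations} of $A$ is a morphism $D\ot A\to A$, with $D\in\ca$, that satisfies the Leibniz rule. We also write it as $\delta:A\to D^*\ot A$. We say that $A$ is \emph{$D$-simple} if $A^2\neq0$ and $0$ and $A$ are its only $D$-stable ideals. In that case $A^2=A$. The algebra $A$ is \emph{simple} if it is $0$-simple, and \emph{differentiably simple} if it is $\Der(A)$-simple.

\medbreak

We shall use two results on exact module categories.

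\begin{teo}\cite[Theorem 7.1]{CSZ}\label{csz}
For an associative unital algebra in a finite tensor category the following are equivalent: its category of modules is exact; it has no nonzero nilpotent ideal; it is a finite product of simple algebras.\qed
\end{teo}

\begin{teo}\cite[Theorem 3.17]{EO}\label{eo}
Let $X$ be a nonzero object of an indecomposable exact module category over a finite tensor category. The internal Hom functor from $X$ is an equivalence onto the category of modules over the internal endomorphism algebra of $X$.\qed
\end{teo}

\begin{lema}\label{CZ}
Let $Z$ be a simple commutative algebra in $\ca$. The category $\ca_Z$ of $Z$-modules, with $\oz$, is a finite symmetric tensor category, and it is semisimple if $\ca$ is. If $\ca=\Ver_{p^n}$, then $Z=\uno$.
\end{lema}
\begin{proof}
The finite-dimensional algebra $\Hom(\uno,Z)$ is a field, so it equals $\ku$. By Theorem \ref{csz}, $Z$ is exact. Hence $\ca_Z$ is rigid, see \cite{EO}, \cite{SY}, and it is semisimple if $\ca$ is. Every symmetric tensor functor out of $\Ver_{p^n}$ is fully faithful \cite{BE}, \cite{BEO}. Applied to $Z\ot-$, this gives $\Hom(X,Z)=\Hom(X,\uno)$ for all $X$.
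\end{proof}

We denote the dual of $X$ in $\ca_Z$ by $X^\vee$.

\begin{lema}\label{morita}
Let $X\neq0$ be an object of $\ca$ and $E=\iEnd(X)$.
\begin{enumerate}
\item The $E$-submodules of $X\ot Y$ are the objects $X\ot Y'$ with $Y'\subseteq Y$, and $\iHom_E(X,X\ot Y)=Y$.
\item The $E$-subbimodules of $E\ot Y$ are the objects $E\ot Y'$ with $Y'\subseteq Y$, and the center of $E$ is $\uno$.
\end{enumerate}
\end{lema}
\begin{proof}
Both pairings in the Morita context formed by $X$ and $X^*$ are epimorphisms. So $Y\mapsto X\ot Y$ is an equivalence from $\ca$ to left $E$-modules, which gives (1). Since $E\ot E^{\rm op}=\iEnd(X\ot X^*)$, part (2) is part (1) for $X\ot X^*$.
\end{proof}

\section{Nichols algebras in symmetric categories}\label{sec:nichols}

Let $V\in\ca$. The evaluation extends to a family of derivations $\partial:V^*\ot\Sym(V)\to\Sym(V)$ of degree $-1$, the partial derivatives.

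\begin{defi}
Let $J(V)$ be the largest $\partial$-stable subobject of $\Sym^{\geq1}(V)$. The \emph{Nichols algebra} of $V$ is $\nic(V)=\Sym(V)/J(V)$.
\end{defi}

The ideal generated by a stable subobject is stable, so $J(V)$ is an ideal. It is graded, and its component of degree $n$ is the kernel of the $n$-fold derivative $\Sym^n(V)\to V^{\ot n}$, which is the morphism induced by the symmetrizer. Thus $J(V)\subseteq\Sym^{\geq2}(V)$, the formation of $\nic(V)$ commutes with symmetric tensor functors, and
\begin{equation}\label{nichols}
\partial(V^*\ot X)\neq0\quad\text{for all } 0\neq X\subseteq\nic^n(V),\ n\geq1.
\end{equation}

We denote the simple objects of $\Ver_p$ by $L_1=\uno,L_2,\dots,L_{p-1}$. They are self-dual.

\begin{lema}\label{nic-ver}
\begin{enumerate}
\item In $\Ver_p$, $\nic(V)$ is the quotient of $\Sym(V)$ by the ideal generated by the $x^p$, $x\in\Hom(\uno,V)$. It has finite length, and $\nic(V\oplus V')=\nic(V)\ot\nic(V')$.
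\item In any symmetric fusion category, $\nic(V)$ has finite length and is $V^*$-simple.
\end{enumerate}
\end{lema}
\begin{proof}
(1) The ideal generated by the $x^p$ is stable, so it lies in $J(V)$. The quotient by it is a tensor product of copies of $\ku[x]/(x^p)$ and of algebras $\Sym(L_i)$ with $i\geq2$. By \cite{EOV}, $\Sym^n(L_i)=0$ for $n>p-i$. So every factor is concentrated in degrees less than $p$, and by Euler's identity the part of it killed by $\partial$ is $\uno$. The same then holds for the tensor product. If the image of $J(V)$ were nonzero, its lowest component would have positive degree and be killed by $\partial$. Hence this image is zero.

(2) There is a symmetric tensor functor to $\Ver_p$ \cite{O}, so the length is finite by (1). The augmentation ideal is then nilpotent and contains every proper ideal. A stable proper ideal is therefore zero, by the maximality of $J(V)$.
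\end{proof}

In $\Ver_p$ we put $W(V)=\Der\nic(V)$. A derivation is determined by its restriction to $V$, and $\nic(V)\ot V^*$ acts by the derivations $f\partial_\xi$. So $W(V)\simeq\nic(V)\ot V^*$.

When $V$ is a module over a simple commutative algebra $Z$, the symbols $J(V)$ and $\nic(V)$ refer to the category $\ca_Z$.

\section{Algebras over their centroids}\label{sec:centroid}

In this section $\ca$ is not assumed to be semisimple.

\subsection{Simple algebras}

We begin with a form of Burnside's theorem.

\begin{lema}\label{burnside}
Let $S$ be a simple algebra with centroid $Z$. Then $Z$ is a simple commutative algebra, $S$ is an algebra in $\ca_Z$, and $M(S)=\iEnd_Z(S)=S\oz S^\vee$.
\end{lema}
\begin{proof}
Put $M=M(S)$. If $I$ is a nonzero ideal of $M$ or of $Z$, then $IS$ is a nonzero ideal of $S$, so $IS=S$. Hence in both algebras a product of nonzero ideals is nonzero. By Theorem \ref{csz}, $M$ and $Z$ are simple, and the left $M$-modules form an indecomposable exact module category.

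The internal endomorphism algebra of its object $S$ is $Z$. By Theorem \ref{eo}, $Y\mapsto S\oz Y$ is an equivalence from $\ca_Z$ to left $M$-modules. Write $M\simeq S\oz Y$. Then, as $Z$-modules,
$$S\simeq\iHom_M(M,S)\simeq\iHom_Z(Y,Z)=Y^\vee.$$
So $M\simeq S\oz S^\vee$ as objects. The inclusion $M\subseteq\iEnd_Z(S)$ is therefore an equality, since both sides have the same length.
\end{proof}

\subsection{Subalgebras of current algebras}

Let $S$ be a simple algebra with centroid $Z$, and let $K=\bigoplus_{n=0}^dK_n$ be a graded commutative algebra in $\ca_Z$ with $K_0=Z$. For $Y\in\ca_Z$ and a subobject $X\subseteq Y\oz K$ \emph{in $\ca$}, set
$$F^nX=X\cap(Y\oz K_{\geq n}),\qquad \gr_nX=F^nX/F^{n+1}X\subseteq Y\oz K_n.$$

\begin{prop}\label{key}
Let $A\subseteq S\oz K$ be a subalgebra in $\ca$ with $\gr_0A=S$. Then the centroid of $A$ is a subalgebra $R\subseteq K$, acting by multiplication. With $\m=F^1R$, the following hold.
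\begin{enumerate}
\item $R/\m=Z$, $A/\m A=S$ and $\gr A=S\oz\gr R$.
\item The functor $A\ot_R-$ is exact and faithful on $R$-modules.
\item The map $I\mapsto IA$ is a bijection from the ideals of $R$ to the ideals of $A$. For any family $D$ of derivations of $A$, the ideal $I$ is $D$-stable if and only if $IA$ is.
\end{enumerate}
\end{prop}
\begin{proof}
Put $E=\iEnd_Z(S)$. The algebra $E\oz K$ acts on $S\oz K$, and it contains $K$ as a central subalgebra. The left and right multiplications by $A$ define morphisms $A\to E\oz K$. Let $M$ be the unital subalgebra in $\ca$ generated by their images. Then $MA\subseteq A$, the image of $M$ in $\iEnd(A)$ is $M(A)$, and $\gr_0M=E$ by Lemma \ref{burnside}. We define $R=M\cap K$ and $\m=F^1R$. We shall see in Step 4 that $R$ is the centroid.

\smallbreak

\emph{Step 1: the graded objects.} The object $\gr_nA$ is an $E$-submodule of $S\oz K_n$, and $\gr_nM$ is an $E$-subbimodule of $E\oz K_n$. As $Z\subseteq E$, both are $Z$-submodules. By Lemma \ref{morita}, applied in $\ca_Z$,
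$$\gr_nA=S\oz B_n,\qquad\gr_nM=E\oz B_n'$$
for some $Z$-submodules $B_n,B'_n\subseteq K_n$. From $\gr_nM\cdot\gr_0A\subseteq\gr_nA$ we get $B_n'\subseteq B_n$. Let $\lambda:S\to E$ be the left multiplication, which is a nonzero morphism in $\ca_Z$. Left multiplication sends $F^nA$ into $F^nM$, so $\lambda(S)\oz B_n\subseteq E\oz B'_n$. Hence $B_n=B_n'$.

\smallbreak

\emph{Step 2: $\gr_nR=B_n$.} For $0\leq r\leq d+1$ let
$$M^r=M\cap(K+E\oz K_{\geq r}),$$
so that $M^{d+1}=R$. Taking the component of degree $r$ modulo $K$ gives a morphism $\sigma:M^r\to(E/Z)\oz K_r$ with kernel $M^{r+1}$. We have $F^rM\subseteq M^r$ and $\sigma(F^rM)=(E/Z)\oz B_r$.

Since $K$ is central, $[M^r,M]\subseteq F^rM$. For $x\in M^r$ and $y\in M$, the class of $[x,y]$ in $\gr_rM$ is $[\sigma(x),\bar y]$, where $\bar y$ is the image of $y$ in $E$. As $M\to E$ is onto, $[\sigma(M^r),E]\subseteq E\oz B_r$. This says that the image of $\sigma(M^r)$ in $(E/Z)\oz(K_r/B_r)$ is killed by
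$$\ad\ot\id:(E/Z)\oz(K_r/B_r)\to\iHom_Z(E,E)\oz(K_r/B_r).$$
This morphism is injective, because the center of $E$ is $Z$. Therefore $\sigma(M^r)=\sigma(F^rM)$, that is, $M^r=M^{r+1}+F^rM$.

Iterating from $r=n+1$ we obtain $M^{n+1}=R+F^{n+1}M$, and so
$$F^nM\cap M^{n+1}=F^nR+F^{n+1}M.$$
The left side is the preimage in $F^nM$ of $Z\oz B_n\subseteq\gr_nM$. Hence $\gr_nR=B_n$. In particular $R/\m=Z$. Also $\gr_n(\m A)\supseteq S\oz B_n$ for $n\geq1$, so $\m A=F^1A$. This proves (1).

\smallbreak

\emph{Step 3: flatness.} The ideal $\m$ is nilpotent, so the composition factors $Y_i$ of an $R$-module $Y$ are $Z$-modules. The function $h(Y)=\sum_i\ell(S\oz Y_i)$ is additive on exact sequences, and it is positive if $Y\neq0$. Since $A\ot_RY_i=S\oz Y_i$, right exactness gives $\ell(A\ot_RY)\leq h(Y)$. By (1), equality holds for the free modules $R\ot X$. For arbitrary $Y$, take an exact sequence $0\to Y'\to R\ot Y\to Y\to0$. Then
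$$h(R\ot Y)=\ell(A\ot Y)\leq\ell(A\ot_RY')+\ell(A\ot_RY)\leq h(Y')+h(Y)=h(R\ot Y).$$
Hence $\ell(A\ot_RY)=h(Y)$ for all $Y$. A right exact functor on whose values the length is additive is exact, and (2) follows.

\smallbreak

\emph{Step 4: the centroid.} By (2), $R$ acts faithfully on $A$. It commutes with $M$, so it embeds in the centroid $\iHom_M(A,A)$. The ideal $F^1M$ kills $\gr_nA$, and $F^1M\cdot A=F^1A$ because $\m\subseteq F^1M$. Thus
$$\iHom_M(A,\gr_nA)=\iHom_E(S,S\oz B_n)=B_n.$$
So the length of the centroid is at most $\sum_n\ell(B_n)=\ell(R)$, and the centroid equals $R$.

\smallbreak

\emph{Step 5: ideals.} By (2), $IA\subseteq I'A$ implies $I\subseteq I'$. Let $J$ be an ideal of $A$. It is an $M$-submodule, hence an $R$-submodule. Let $I$ be the largest ideal of $R$ with $IA\subseteq J$, and suppose that $J\neq IA$.

Let $Y$ be the part of $R/I$ killed by $\m$, that is, the kernel of the $R$-linear morphism $R/I\to\m^*\ot R/I$. By (2), the part of $A/IA$ killed by $\m$ is $A\ot_RY=S\oz Y$. Since $\m$ is nilpotent, $J/IA$ meets it in a nonzero $M$-submodule. By Lemma \ref{morita} this submodule is $S\oz Y'$ with $0\neq Y'\subseteq Y$. The preimage $I'$ of $Y'$ in $R$ is an ideal with $I\subsetneq I'$ and $I'A\subseteq J$, a contradiction. So $J=IA$.

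Finally, the identity $\delta(ra)=[\delta,r]a+r\delta(a)$ shows that $IA$ is $D$-stable if and only if $[D,I]A\subseteq IA$. This holds if and only if $[D,I]\subseteq I$.
\end{proof}

\subsection{Differentiably simple algebras}

\begin{teo}\label{flat}
Let $A$ be a differentiably simple algebra in a finite symmetric tensor category, and let $R$ be its centroid.
\begin{enumerate}
\item $R$ has a unique maximal ideal $\m$, which is nilpotent. The algebra $S=A/\m A$ is simple, with centroid $Z=R/\m$.
\item The functor $A\ot_R-$ is exact and faithful. In particular, the $\m$-adic graded algebras satisfy $\gr_\m A\simeq S\oz\gr_\m R$.
\item The map $I\mapsto IA$ is a bijection from the ideals of $R$ to those of $A$.
\item For any family $D$ of derivations of $A$, the algebra $A$ is $D$-simple if and only if $R$ is.
\end{enumerate}
\end{teo}
\begin{proof}
Let $\pi:A\to S$ be the quotient by a maximal ideal. Since $A^2=A$, the algebra $S$ is simple. Let $Z$ be its centroid and put $D=\Der(A)$. The tensor algebra $T(D)$, with $D$ primitive, is a graded cocommutative Hopf algebra, and $A$ is a module algebra over it. Its graded dual $Q=\bigoplus_n(D^{\ot n})^*$ is a graded commutative algebra. Define
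$$\tau_n:A\to S\ot Q_n,\qquad\tau_n(a)(\delta_1\ot\cdots\ot\delta_n)=\pi(\delta_1\cdots\delta_na).$$
The module algebra axiom says that $\tau_n(ab)=\sum_i\tau_i(a)\tau_{n-i}(b)$. So for each $d$, the morphism $(\tau_0,\dots,\tau_d):A\to S\ot Q/Q_{>d}$ is an algebra map.

The kernels of these maps form a descending chain of ideals, which stabilizes. Their intersection is $D$-stable and contained in $\ker\pi$, so it is zero. Thus for large $d$, $A$ embeds in $S\oz K$ with $K=Z\ot Q/Q_{>d}$, and $\gr_0A=S$. All the assertions now follow from Proposition \ref{key}.
\end{proof}

\section{Differentiably simple algebras in fusion categories}\label{sec:fusion}

In this section $\ca$ is a symmetric fusion category. We fix a differentiably simple algebra $A$, keep the notation $R,\m,S,Z$ of Theorem \ref{flat}, and put $D=\Der(A)$. The actions of $D$ are written as $\delta:A\to D^*\ot A$ and $\delta:R\to D^*\ot R$. The algebra $R$ is $D$-simple, and $\ca_Z$ is semisimple by Lemma \ref{CZ}.

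\begin{prop}\label{split}
The projection $R\to Z$ has an algebra section, for which $A\simeq S\oz R$ as algebras.
\end{prop}
\begin{proof}
Call an ideal $I\subseteq\m$ \emph{good} if there are a unital subalgebra $Z_I\subseteq R/I$ and a subalgebra $S_I\subseteq A/IA$ that project isomorphically onto $Z$ and $S$, and satisfy $Z_IS_I\subseteq S_I$. In that case $R/I$ is a $Z$-algebra, and the action defines an algebra map
\begin{equation}\label{triv}
S\oz R/I\to A/IA.
\end{equation}
It is onto because $\m$ is nilpotent. By flatness, its source and target have the same length, so it is an isomorphism. It therefore suffices to prove that $0$ is good. The ideal $\m$ is good. Let $I$ be a minimal good ideal, and suppose that $I\neq0$.

\smallbreak

The morphism $I\to D^*\ot R/I$ induced by $\delta$ is $R$-linear. Its kernel $I'$ is an ideal containing $I^2$, and $I'\neq I$ because $I$ is not $D$-stable. So $N=I/I'$ is an $R/I$-module, hence a $Z$-module, and we have a $Z$-linear monomorphism $j:N\to D^*\ot R/I$. Since $\ca_Z$ is semisimple, $j$ has a $Z$-linear retraction $\rho$.

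By the choice of $I'$, $\delta$ induces derivations
$$R/I'\to D^*\ot R/I,\qquad A/I'A\to D^*\ot A/IA.$$
Flatness and \eqref{triv} give identifications
$$IA/I'A=A\ot_RN=S\oz N,\qquad D^*\ot A/IA=S\oz(D^*\ot R/I).$$
For $r\in I$ we have $\delta(ra)\equiv\delta(r)a$ modulo $D^*\ot IA$. So the restriction of $\delta$ to $IA/I'A$ is $\id\ot j$.

\smallbreak

Let $\widetilde R\subseteq R/I'$ and $\widetilde A\subseteq A/I'A$ be the preimages of $Z_I$ and $S_I$. Define
$$\theta=\rho\,\delta:\widetilde R\to N,\qquad\Theta=(\id\ot\rho)\,\delta:\widetilde A\to S\oz N.$$
These are retractions onto the kernels of $\widetilde R\to Z$ and $\widetilde A\to S$. Hence $\ker\theta$ and $\ker\Theta$ project isomorphically onto $Z$ and $S$. Denote images in $Z$ and $S$ by a bar. The Leibniz rule and the $Z$-linearity of $\rho$ give $\theta(1)=0$ and
\begin{align*}
\theta(rr')&=\bar r\,\theta(r')+\bar r'\,\theta(r),\\
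\Theta(ab)&=\bar a\,\Theta(b)+\Theta(a)\,\bar b,\\
\Theta(ra)&=\bar a\ot\theta(r)+\bar r\,\Theta(a).
\end{align*}
So $\ker\theta$ and $\ker\Theta$ are subalgebras, and $(\ker\theta)(\ker\Theta)\subseteq\ker\Theta$. Thus $I'$ is good, which contradicts the minimality of $I$.
\end{proof}

We regard $R$ as an algebra in $\ca_Z$ by means of this section. The derivations in $D$ need not be $Z$-linear, and this must be taken into account in the next proof.

\begin{prop}\label{centroid}
Let $V=\m/\m^2$. Then $R\simeq\nic(V)$ as algebras in $\ca_Z$.
\end{prop}
\begin{proof}
Let $P$ be the symmetric algebra of $V$ in $\ca_Z$. A $Z$-linear section $V\to\m$ extends to an epimorphism $\phi:P\to R$, whose kernel $I$ lies in $P_{\geq2}$.

\smallbreak

We first lift $\delta$ to $P$. Derivations from $Z$ to a $Z$-module correspond to $Z$-linear morphisms from the module of K\"ahler differentials $\Omega_Z$, which is projective in $\ca_Z$. So $\delta|_Z$ lifts to a derivation $\delta_0:Z\to D^*\ot P$. Lift $\delta\phi|_V$ to a morphism $s:V\to D^*\ot P$ in $\ca$. Let $\nabla:V\to D^*\ot P$ be the composition of a $Z$-linear section of the action $Z\ot V\to V$ with the morphism
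$$z\ot v\mapsto\delta_0(z)v+z\,s(v).$$
Then $\nabla$ lifts $\delta\phi|_V$, and $\nabla(zv)=\delta_0(z)v+z\nabla(v)$. By the universal property of $P$, the assignments $z\mapsto z+\delta_0(z)$ and $v\mapsto v+\nabla(v)$ extend to an algebra map from $P$ to the trivial square-zero extension $P\oplus(D^*\ot P)$. Its second component is a family of derivations $D\ot P\to P$ compatible with $\phi$. In particular $I$ is $D$-stable.

\smallbreak

For an ideal $H\subseteq P_{\geq2}$, let $H^\dagger$ be the ideal generated by $H$ and its images under all families of derivations of $P$ in $\ca$. It has two properties.
\begin{itemize}
\item[(a)] $H^\dagger\subseteq P_{\geq1}$. This follows from $P_{\geq2}=(P_{\geq1})^2$.
\item[(b)] If $H$ is stable under a family of derivations, then so is $H^\dagger$. Indeed, for $\gamma$ in that family and any derivation $\eta$ we have $\gamma\eta(f)=\eta\gamma(f)+[\gamma,\eta](f)$, and $[\gamma,\eta]$ is a derivation.
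\end{itemize}

By (a) and (b), $\phi(I^\dagger)$ is a proper $D$-stable ideal of $R$, so it is zero. Hence $I^\dagger=I$. In particular $I$ is stable under the partial derivatives, and $I\subseteq J(V)$.

Again by (a) and (b), $J(V)^\dagger$ is a $\partial$-stable ideal contained in $P_{\geq1}$, so it equals $J(V)$. Hence $J(V)$ is $D$-stable. Then $\phi(J(V))$ is a proper $D$-stable ideal of $R$, and $J(V)\subseteq I$.
\end{proof}

We arrive at the main result of the paper.

\begin{teo}\label{main}
Let $\ca$ be a symmetric fusion category of characteristic $p>0$. An algebra $A$ in $\ca$ is differentiably simple if and only if
$$A\simeq S\oz\nic(V)$$
for a simple algebra $S$ with centroid $Z$ and an object $V\in\ca_Z$. The centroid of $A$ is then $\nic(V)$. If $\ca=\Ver_p$, then $Z=\uno$ and $\nic(V)=\Sym(V)/(x^p:x\in\Hom(\uno,V))$.
\end{teo}
\begin{proof}
A differentiably simple algebra has this form by Propositions \ref{split} and \ref{centroid}. Conversely, let $A=S\oz K$ with $K=\nic(V)$, which has finite length by Lemma \ref{nic-ver}. By Proposition \ref{key}, the centroid of $A$ is $K$. The family of derivations $\id\ot\partial$ of $A$ induces $\partial$ on $K$, and $K$ is $V^\vee$-simple by Lemma \ref{nic-ver}. So $A$ is $V^\vee$-simple by Proposition \ref{key} (3). The last assertion follows from Lemmas \ref{CZ} and \ref{nic-ver}.
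\end{proof}

\subsection{Isomorphism classes}

\begin{prop}\label{iso}
The algebras $S\oz\nic(V)$ and $S'\ot_{Z'}\nic(V')$ are isomorphic if and only if there are an algebra isomorphism $S\to S'$ and an isomorphism $V\to V'$ that is linear over the induced isomorphism $Z\to Z'$.
\end{prop}
\begin{proof}
The centroid $R$ and its maximal ideal $\m$ depend only on the algebra $A=S\oz\nic(V)$. They determine $S=A/\m A$ and $V=\m/\m^2$, together with the action of $Z=R/\m$ on both. The converse is clear.
\end{proof}

\section{Semisimple Lie algebras}\label{sec:lie}

By a Lie algebra we mean an algebra whose product is antisymmetric and satisfies the Jacobi identity. It is \emph{semisimple} if it has no nonzero abelian ideal. Its center is then zero, so in a fusion category it automatically has the PBW property \cite[Proposition 2.3]{ACE1}.

If $A$ is a differentiably simple Lie algebra, its center is a proper $\Der(A)$-stable ideal, hence zero. We identify $A$ with the ideal $\ad A$ of $\Der(A)$. With Theorem \ref{flat} at hand, Block's argument \cite{Bl} gives the following.

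\begin{teo}\label{lie}
Let $\ca$ be a finite symmetric tensor category. Let $A_1,\dots,A_r$ be differentiably simple Lie algebras with centroids $R_1,\dots,R_r$, and let $\g$ be a Lie subalgebra with
\begin{equation}\label{sandwich}
\bigoplus_iA_i\subseteq\g\subseteq\bigoplus_i\Der(A_i).
\end{equation}
\begin{enumerate}
\item $\g$ is semisimple if and only if every $R_i$ is $\g$-simple. In that case the $A_i$ are all the minimal ideals of $\g$.
\item Every semisimple Lie algebra in $\ca$ is of this form.
\item The isomorphisms between two such semisimple Lie algebras $\g$ and $\g'$ are the conjugations by those algebra isomorphisms $\bigoplus_iA_i\to\bigoplus_iA_i'$ that carry $\g$ onto $\g'$.
\end{enumerate}
If $\ca$ is a fusion category, the $A_i$ are exactly the algebras $S_i\ot_{Z_i}\nic(V_i)$ with $S_i$ a simple Lie algebra, and $R_i=\nic(V_i)$.
\end{teo}
\begin{proof}
(1) Suppose that $R_i$ has a nonzero proper $\g$-stable ideal $I$. It is nilpotent. If $I^n$ is its last nonzero power, then $I^nA_i$ is a nonzero abelian ideal of $\g$.

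Conversely, suppose that every $R_i$ is $\g$-simple. By Theorem \ref{flat}, each $A_i$ is $\g$-simple, so it is a nonabelian minimal ideal of $\g$. A nonzero ideal $J$ of $\g$ acts nontrivially on some $A_i$. Then $0\neq[J,A_i]\subseteq J\cap A_i$, and so $A_i\subseteq J$. Thus $J$ is not abelian, and there are no other minimal ideals.

(2) Let $\g$ be semisimple. Take a maximal family $A_1,\dots,A_r$ of minimal ideals whose sum $A$ is direct. Then $A$ contains all minimal ideals. Each $A_i$ is nonabelian, and it is $\g$-simple by minimality. The centralizer of $A$ is an ideal of $\g$. A minimal ideal inside it would lie in $A$ and so be abelian. Hence the centralizer is zero, and the adjoint action gives \eqref{sandwich}.

(3) An isomorphism $f:\g\to\g'$ restricts to an isomorphism between the sums of the minimal ideals. The identity $[f(x),f(a)]=f([x,a])$ says that $f$ is conjugation by this restriction.

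The last assertion is Theorem \ref{main}.
\end{proof}

\subsection{The Verlinde category}

Let $\ca=\Ver_p$ and $A=S\ot\nic(V)$. The action on the centroid is a morphism $\Der(A)\to W(V)$, split by $\delta\mapsto\id\ot\delta$. Its kernel consists of the $\nic(V)$-linear derivations. It equals $\Der(S)\ot\nic(V)$, because $-\ot\nic(V)$ commutes with the kernel that defines $\Der(S)$. Thus
$$\Der(S\ot\nic(V))=(\Der(S)\ot\nic(V))\rtimes W(V),$$
and Theorem \ref{lie} becomes the statement given in the introduction.

The condition in Theorem \ref{lie} (1) depends only on the projections of $\g$ to the $W(V_i)$, and it is often a condition of first order. Let $\varepsilon:\nic(V)\to\uno$ be the augmentation. A Lie subalgebra $\h\subseteq W(V)$ is \emph{transitive} if the morphism $\h\to V^*$, $\delta\mapsto\varepsilon\delta|_V$, is onto.

\begin{prop}\label{transitive}
If $\h$ is transitive, then $\nic(V)$ is $\h$-simple. The converse holds if $\Hom(\uno,V)=0$, and also if $\Hom(\uno,\h)$ is closed under $p$-th powers.
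\end{prop}
\begin{proof}
Let $\h$ be transitive and let $I$ be a nonzero proper ideal. Take $n\geq1$ maximal with $I\subseteq\nic^{\geq n}(V)$. Applying \eqref{nichols} to the image of $I$ in $\nic^n(V)$, we see that $\h I\not\subseteq\nic^{\geq n}(V)$. So $I$ is not stable.

Conversely, assume that $\nic(V)$ is $\h$-simple, and let $X\subseteq V^*$ be the image of $\h$. Let $Q_n\subseteq\nic(V)^*$ be the subobject spanned by the $\varepsilon\delta_1\cdots\delta_i$ with $i\leq n$ and $\delta_1,\dots,\delta_i\in\h$. The annihilator of $\bigcup_nQ_n$ is a proper stable ideal, so $\bigcup_nQ_n=\nic(V)^*$. Since $\h$ is closed under commutators, $\gr Q$ is a cyclic $\Sym(\h)$-module generated by $\varepsilon$. The kernel of $\h\to X$ kills $\varepsilon$, so $\gr Q$ is a quotient of $\Sym(X)$.

If $\Hom(\uno,V)=0$, then $\Sym(X)=\nic(X)$. In the other case, every $x\in\Hom(\uno,X)$ lifts to some $\delta\in\Hom(\uno,\h)$. Then $\varepsilon\delta^p\in Q_1$, so $x^p$ acts by zero on $\gr Q$. In both cases $\gr Q$ is a quotient of $\nic(X)$, by Lemma \ref{nic-ver}. Hence $\ell(\nic(V))\leq\ell(\nic(X))$. Since $V\simeq V^*\simeq X\oplus X'$ and $\nic(X\oplus X')=\nic(X)\ot\nic(X')$, this forces $X'=0$.
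\end{proof}

\begin{exa}
For any simple Lie algebra $S$ and any $V\neq0$, the Lie algebra $(S\ot\nic(V))\rtimes V^*$ is semisimple, and its only minimal ideal is not simple. Take $p\geq7$, $S=\fsl(L_2)\simeq L_3$ and $V=L_{p-2}$. Then $\nic(V)=\uno\oplus L_{p-2}\oplus\uno$, and the underlying object of this Lie algebra is
$$L_3^{\oplus2}\oplus L_{p-4}\oplus L_{p-2}^{\oplus2}.$$
So the invariant form cannot be omitted from \cite[Theorem 4.5]{ACE1}, even for Lie algebras in the even part of $\Ver_p$ that have no summand $\uno$.
\end{exa}

\section{Counterexamples in non-semisimple categories}\label{sec:counter}

We show that Theorem \ref{main} fails in every finite symmetric tensor category that is not a fusion category. We first need a supply of simple Lie algebras. As usual, $\fsl(X)$ is the kernel of the trace on $\gl(X)=\iEnd(X)$.

\begin{lema}\label{sl}
Let $X=U\oplus X'$, where $U=\uno^{\oplus n}$ and $n\geq3$. If $\dim X\neq0$, then $\fsl(X)$ is simple.
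\end{lema}
\begin{proof}
We have $\gl(X)=\fsl(X)\oplus\uno$, so an ideal $J$ of $\fsl(X)$ is an ideal of $\gl(X)$. Let $e_{ij}$ be the matrix units of $U$, and put $x_{ij}=\tr(e_{ji}x)$.

Suppose that some entry $x_{ij}$ with $i\neq j$ is nonzero on $J$, say $x_{31}$. Since
$$[[e_{13},[e_{12},x]],e_{23}]=-x_{31}e_{13},$$
$J$ contains $e_{13}$. Hence it contains $\fsl(U)$, and then $\iHom(U,X')$ and $\iHom(X',U)$. The bracket of these two blocks projects onto $\iEnd(X')$. Therefore $J=\fsl(X)$.

Otherwise, $\tr([e_{ji},x]y)=\tr(e_{ji}[x,y])=0$ for $i\neq j$, $x\in J$ and $y\in\gl(X)$. So $J$ commutes with all these $e_{ji}$, and $J\subseteq\ku\,\id_U\oplus\iEnd(X')$. Then $[J,\iHom(U,X')]\subseteq J\cap\iHom(U,X')=0$. Thus $J$ consists of scalars, and $J=0$.
\end{proof}

\begin{teo}\label{counter}
If $\ca$ is not semisimple, there is a differentiably simple Lie algebra $A$ in $\ca$ whose projection onto its simple quotient has no section in $\ca$. In particular, $A$ is not of the form $S\oz\nic(V)$, and it is the only minimal ideal of the semisimple Lie algebra $\Der(A)$.
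\end{teo}
\begin{proof}
Take a nonsplit exact sequence $0\to X_1\to Y\to X_2\to0$. After adding three or four copies of $\uno$ to both $X_1$ and $Y$, Lemma \ref{sl} shows that $S=\fsl(X_1\oplus X_2)$ is simple, and $\dim Y\neq0$.

Filter the Lie algebra $\fsl(Y)$ as follows. Let $F_i=0$ for $i<-1$, let $F_{-1}=\iHom(X_2,X_1)$, let $F_0$ be the stabilizer of $X_1$, and let $F_i=\fsl(Y)$ for $i\geq1$. The associated graded Lie algebra is $S$. Put
$$\widetilde A=\bigoplus_iF_i\,t^i\subseteq\fsl(Y)[t,t^{-1}],\qquad A=\widetilde A/t^p\widetilde A.$$
Multiplication by $t^j$ identifies $S=A/tA$ with $t^jA/t^{j+1}A$ for $0\leq j<p$.

\smallbreak

Let $H\subseteq\gl(Y)$ be the subobject of endomorphisms that vanish on $X_1$ and induce a scalar on $X_2$. This scalar defines an epimorphism $\chi:H\to\uno$. An element $h\in H$ acts on $F_i/F_{i-1}$ by $i\chi(h)$. So the family of derivations
$$\delta_h=\chi(h)\frac{d}{dt}-t^{-1}\ad h,\qquad\delta_h(at^i)=\big(i\chi(h)a-[h,a]\big)t^{i-1},$$
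preserves $\widetilde A$. It satisfies
\begin{equation}\label{lower}
\delta_h(t^jx)=j\chi(h)\,t^{j-1}x+t^j\delta_h(x).
\end{equation}
In particular it commutes with $t^p$, and so it acts on $A$.

Let $J\neq0$ be an $H$-stable ideal of $A$, and take $j<p$ maximal with $J\subseteq t^jA$. If $j\geq1$, then by \eqref{lower} the morphism $H\ot J\to t^{j-1}A/t^jA$ is the tensor product of the nonzero morphisms $j\chi$ and $J\to t^jA/t^{j+1}A$. This contradicts stability. Hence $j=0$, and $J$ projects onto $S$. As $[S,S]=S$, we get $[J,t^iA]+t^{i+1}A=t^iA$ for all $i$. Descending induction on $i$ gives $J=A$. So $A$ is differentiably simple, and its unique maximal ideal is $tA$.

\smallbreak

Let $e$ be the projection of $X_1\oplus X_2$ onto $X_2$, and let $c=\dim X_2/\dim Y$. Then $e-c\,\id$ is a morphism $\uno\to F_0/F_{-1}\subseteq S$. The object $A$ is graded by the powers of $t$, and its component of degree zero is $F_0$. If $A\to S$ had a section, $e-c\,\id$ would lift to a morphism $f:\uno\to F_0$. Then $f+c\,\id$ would be an endomorphism of $Y$ that vanishes on $X_1$ and induces the identity on $X_2$. This would split the sequence, which is impossible.

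The projection $S\oz\nic(V)\to S$ always has a section, so $A$ is not of this form. The assertion about $\Der(A)$ follows from Theorems \ref{flat} and \ref{lie}.
\end{proof}

\begin{rmk}
Theorem \ref{counter} applies to $\Ver_{p^n}$ for all $n\geq2$. In these categories Theorems \ref{flat} and \ref{lie} hold with $Z=\uno$. They show that the minimal ideals of a semisimple Lie algebra are flat deformations of simple Lie algebras over local commutative algebras. The example above shows that these deformations can be nontrivial.
\end{rmk}

\end{document}
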